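# The Expressive Power of Generalized Core Spanners via a Collapse to Relational Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing inexpressibility techniques for generalized core spanners, or equivalently for the logic $\mathsf{FC[REG]}$, rely on bounded languages. We determine the expressive power of these spanners exactly for all properties of tokenized documents that are invariant under changing white space and renaming identifiers. For such properties, spanners collapse to first-order logic on data words. For documents that list a database, they collapse to relational algebra with order. Both collapses preserve the nesting depth of the difference operator, and both hold even if spanners may compare lengths. It follows that each further nested difference increases the expressive power of spanners. We also show that generalized core spanners cannot express graph connectivity, that their languages are not closed under Kleene star, and that definability is undecidable for deterministic context-free languages.

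## 1 Introduction

Codd's theorem identifies the queries of relational algebra with those of first-order logic. In this paper, we prove a theorem of this kind for generalized core spanners, and use it to obtain inexpressibility results that bounded languages cannot provide.

**Document Spanners.** Fagin, Kimelfeld, Reiss, and Vansummeren [7] introduced *document spanners* as a model of rule-based information extraction. A spanner uses regular expressions with capture variables to extract tables of intervals, called *spans*, from a text. *Core spanners* process these tables with union, projection, join, and a selection that tests two spans for equal content. *Generalized core spanners* may also use difference. Freydenberger and Peterfreund [9] showed that the latter correspond to $\mathsf{FC[REG]}$, which is first-order logic over the factors of a word, with concatenation and regular constraints.

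Although their operators come from relational algebra, spanners appear to have more resources. They can run automata over the text, quantify over arbitrary pieces of it, compare long factors, and do arithmetic on periodic factors. It is natural to ask how much these resources add. For example, if a text lists the edges of a graph, can a spanner decide whether the graph is connected? A second question concerns difference. One application of it takes us beyond core spanners [7]. Is some fixed nesting depth always enough?

**A Collapse for Spanners.** We consider documents that consist of keywords and identifiers, and properties that ignore white space and depend on identifiers only through their relative order. We show that for such a property, a spanner can do no more than compare whole identifiers and run automata on the keywords (Theorem 4.4).

Now suppose that the document lists the facts of a database, in any order and possibly with repetitions. Theorem 4.6 states the following:

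> A Boolean query is expressible by a generalized core spanner with $k$ nested differences if and only if it is expressible in relational algebra, with order comparisons, with $k$ nested differences.

Thus, lower bounds from finite model theory transfer directly to spanners. Connectivity is inexpressible (Corollary 5.1), and the difference hierarchy is strict at every level, over every alphabet with at least two letters (Theorem 5.3). The same tools yield a core spanner language whose Kleene star is not in $\mathsf{FC[REG]}$ (Theorem 5.5), and the undecidability result (Theorem 5.6).

**Related Work.** Peterfreund, ten Cate, Fagin, and Kimelfeld [18] proved that the unary languages of generalized core spanners are semi-linear, and [9] excluded the language $\mathtt a^n\mathtt b^n$. Our starting point is the work of Thompson and Freydenberger [21]. They derive a Fooling Lemma for $\mathsf{FC}$ from Ehrenfeucht-Fraïssé games, and lift it to $\mathsf{FC[REG]}$ for *bounded* languages, that is, subsets of $w_1^*\cdots w_n^*$. They ask for methods that go beyond Boolean combinations of such languages. Later, Thompson, Schweikardt, and Freydenberger [22] gave a decidable characterization of the regular languages in $\mathsf{FC}$. That result does not restrict spanners, which define all regular languages.

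Our proofs draw on the theory of constraint databases. Eliminating a quantifier by test points goes back to Cooper [6]. Collapse results for databases over linear arithmetic are due to Paredaens, Van den Bussche, and Van Gucht [16], Benedikt and Libkin [2], and Schweikardt [20], among others. Krebs and Sreejith [13] extend the collapse to monoid quantifiers, for languages with a neutral letter. Like them, we place the relevant letters at powers of a large number. Lemmas 4.1 and 4.2 are versions of these known tools. What we add is a treatment of string equality, regular constraints, and the layout of a listing that costs no quantifier alternation. The alternation hierarchy of relational queries is due to Chandra and Harel [5].

**Issues with Standard Techniques.** Alternation hierarchies on words are usually separated by regular languages, but these need no difference at all. Regular constraints also take spanners outside of $\mathsf{AC}^0$, so circuit lower bounds do not apply directly. No general collapse theorem for strings is available either, as relational calculus with concatenation is computationally complete [3]. Finally, every database query becomes definable when it is restricted to a bounded regular language (Proposition 5.2). Hence, combining the Fooling Lemma with regular intersections cannot exclude any such query.

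**Structure of the Paper.** Section 2 introduces spanners and a matching logic, and Section 3 introduces tokenized documents. Section 4 proves the two collapse theorems by way of the *Test Point Lemma*, the *Padding Lemma*, and the *Filler Lemma*. Section 5 derives the consequences. Proofs that are omitted or sketched in the main text are given in full in the appendix.

## 2 Preliminaries

Let $\Sigma$ be a finite alphabet. The *positions* of a word $w=a_1\cdots a_n$ are $0,\dots,n$. A *span* is a pair of positions $x\le y$, and its content is $w[x,y):=a_{x+1}\cdots a_y$.

A *Presburger formula* is a first-order formula over $(\mathbb Z,+,<)$ with integer constants. Every such formula is equivalent to a Boolean combination of linear inequalities and linear congruences with integer coefficients [6].

**Spanners.** A *spanner expression* is built from regex formulas using $\cup$, $\pi$, $\bowtie$, $\setminus$, and the string equality selection $\zeta^=$, as in [7]. We sometimes also allow *length selections*, which keep those tuples whose span lengths satisfy a Presburger formula. An expression without output variables defines the language of words on which its result is non-empty.

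**Definition 2.1.** A regex formula has *difference depth* $0$. If $E_1$ and $E_2$ have depths $d_1$ and $d_2$, then $E_1\setminus E_2$ has depth $\max(d_1,d_2+1)$. Every other operator takes the maximum depth of its arguments.

Let $\mathsf{GCS}_k$ be the class of languages defined by expressions of depth at most $k$, and let $\mathsf{GCS}:=\bigcup_k\mathsf{GCS}_k$. We add the superscript $\mathsf{len}$ if length selections are allowed.

Thus, $\mathsf{GCS}_0$ is the class of core spanner languages, and $\mathsf{GCS}$ is the class of $\mathsf{FC[REG]}$-languages [9].

**Position logic.** We use a version of the logic $\mathsf{FO[EQ,REG]}$ from [9]. Variables range over positions, and there are constants $0$ and $\mathsf{max}$. The atoms are:

- $K(x,y)$ for a regular language $K$, which states that $x\le y$ and $w[x,y)\in K$, and
- $\mathsf{Eq}(x,y,x',y')$, which states that $x\le y$, $x'\le y'$, and $w[x,y)=w[x',y')$.

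Order and equality of positions are special cases of the first kind. A *length atom* is a Presburger formula applied to positions. Length atoms are only allowed where we say so.

In every logic that we consider, a $\Sigma_k$-formula ($k\ge1$) is one with a prenex form that has $k$ alternating, possibly empty, quantifier blocks, of which the first is existential. A formula is $\Delta_1$ if both it and its negation are equivalent to $\Sigma_1$-formulas.

**Lemma 2.2.** *A language is in $\mathsf{GCS}_k$ if and only if it is defined by a $\Sigma_{k+1}$-sentence of position logic. The same holds for $\mathsf{GCS}^{\mathsf{len}}_k$ and sentences with length atoms.*

We often move between logics by a *simple translation*. This represents a variable $x$ by one of finitely many cases $c$, together with a tuple $\vec y$ that satisfies a quantifier-free guard $\gamma_c$. The quantifiers are translated as

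$$\exists x\colon\varphi\ \mapsto\ \bigvee_c\exists\vec y\colon(\gamma_c\wedge\varphi_c),\qquad \forall x\colon\varphi\ \mapsto\ \bigwedge_c\forall\vec y\colon(\gamma_c\to\varphi_c).$$

Each atom is replaced by a formula that is $\Delta_1$ on the structures and guarded tuples in question. Constants are treated as guarded variables of the first block. A simple translation preserves $\Sigma_k$, because this class is closed under $\wedge$ and $\vee$, and $\Delta_1$-formulas can be absorbed into the last block.

## 3 Tokenized Documents

Assume that $\Sigma$ contains $\mathtt 0$, $\mathtt 1$, and a blank $\sqcup$. Fix a finite set $\Gamma$ of *keywords*, which are non-empty words over the remaining letters. An *identifier* is a word in $\{\mathtt 0,\mathtt 1\}^+$. We write $\prec$ for the lexicographic order on identifiers, so that $\mathtt 0\prec\mathtt{00}\prec\mathtt{000}\prec\cdots$.

**Definition 3.1.** A *token* is a word $\sqcup^n g\,d$, where $n\ge0$, $g\in\Gamma$, and $d$ is an identifier. A *document* is a concatenation of one or more tokens. Its *data word* is the sequence $(g_1,d_1)\cdots(g_n,d_n)$ of its keywords and identifiers.

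A *renaming* applies a strictly increasing map to the identifiers that occur in a data word. A *data language* is a set $L$ of data words that is closed under renaming. We write $\mathsf{text}(L)$ for the set of documents whose data word is in $L$.

*Data logic* is first-order logic over the indices $1,\dots,n$ of a data word. It has the constants $\mathsf{first}$ and $\mathsf{last}$, and the atoms

$$i=j,\qquad i<j,\qquad g_i=g,\qquad d_i=d_j,\qquad d_i\prec d_j,\qquad K(i,j).$$

Here $g\in\Gamma$, and $K$ is a regular language over the alphabet $\Gamma$. The last atom states that $i<j$ and $g_{i+1}\cdots g_{j-1}\in K$. In particular, $j=i+1$ is an atom.

**Example 3.2.** Let $\Gamma=\{\mathtt{var},\mathtt{use}\}$. The sentence

$$\exists i\,\forall j\colon\ g_i=\mathtt{use}\wedge\neg(j<i\wedge g_j=\mathtt{var}\wedge d_j=d_i)$$

states that some identifier is used without an earlier declaration.

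Spanners can simulate data logic directly.

**Lemma 3.3.** *If $L$ is defined by a $\Sigma_k$-sentence of data logic, then $\mathsf{text}(L)$ is defined by a $\Sigma_k$-sentence of position logic.*

## 4 The Collapse

Our next goal is the converse of Lemma 3.3. A sentence that defines $\mathsf{text}(L)$ must be correct for every layout of a data word. We therefore look for one layout on which we can simulate the sentence in data logic. Afterwards, we repeat this idea to pass from data words to databases.

### 4.1 The Test Point Lemma

A *weighted structure* is a finite structure with one or more non-empty sorts, together with some maps from its sorts to $\mathbb Z$, called *weights*, and some named integers. Formulas over such a structure have element variables and integer variables.

A *basic term* is $0$, a named integer, an integer variable, or a weight of an element variable or constant. A *term* is a Presburger-definable function applied to basic terms.

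An *active formula* is built from atoms of the finite structure and Presburger formulas in basic terms, using connectives and quantifiers over elements. Substituting a term for an integer variable keeps a formula active. An *offset formula* is an active formula whose Presburger parts are Boolean combinations of linear congruences and inequalities $s-s'\le c$, for basic terms $s,s'$ and $c\in\mathbb Z$.

**Lemma 4.1 (Test Point Lemma).** *Let $\psi(x,\vec z)$ be active, where $x$ is an integer variable. There are element variables $\vec\jmath$ and a finite set $T$ of terms in $\vec z,\vec\jmath$ such that, in every weighted structure,*

$$\exists x\colon\psi\iff\bigvee_{t\in T}\exists\vec\jmath\colon\psi(t,\vec z),\qquad \forall x\colon\psi\iff\bigwedge_{t\in T}\forall\vec\jmath\colon\psi(t,\vec z).$$

*If $\psi$ is an offset formula, then every $t\in T$ has the form $s+c$ for a basic term $s$ and $c\in\mathbb Z$, and the right-hand sides are offset formulas.*

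By applying this lemma from the inside out, we can remove all integer quantifiers from a formula. Each is replaced by element quantifiers of the same kind, so no alternation is added. The remaining arithmetic disappears if the weights are far apart.

**Lemma 4.2.** *For every Presburger formula $\alpha(\vec z)$, there is a $B_0\ge2$ such that the following holds for every positive multiple $B$ of $B_0$. For tuples $\vec z$ over $\{0,B,B^2,\dots\}$, the truth of $\alpha(\vec z)$ depends only on the order type of $(0,\vec z)$.*

### 4.2 The Padding Lemma

Let $u=(g_1,d_1)\cdots(g_n,d_n)$ have $r$ distinct identifiers, and let $\rho_i\in\{1,\dots,r\}$ be the rank of $d_i$ among them. Let $B\ge6$ be at least the length of every keyword. We define

$$\ell_i:=B^{\rho_i},\qquad e_i:=B^{r+i},\qquad s_1:=0,\qquad s_{i+1}:=e_i.$$

Then $\mathsf{pad}_B(u)$ is the document $\tau_1\cdots\tau_n$, where

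$$\tau_i:=\sqcup^{n_i}\,g_i\,\mathtt 0^{\ell_i}\qquad\text{and}\qquad n_i:=e_i-s_i-|g_i|-\ell_i.$$

The token $\tau_i$ starts at position $s_i$ and ends at position $e_i$. Each of $s_i$, $|g_i|$, and $\ell_i$ is at most $e_i/B$, so $e_i/2\le n_i<e_i$. In particular, the numbers $n_i$ are positive and pairwise distinct. The data word of $\mathsf{pad}_B(u)$ is a renaming of $u$.

**Lemma 4.3 (Padding Lemma).** *For every $\Sigma_k$-sentence $\varphi$ of position logic with length atoms, there are a number $B$ and a $\Sigma_k$-sentence $\psi$ of data logic such that, for all data words $u$,*

$$\mathsf{pad}_B(u)\models\varphi\iff u\models\psi.$$

*Proof Sketch.* A factor that covers two consecutive tokens occurs only once, since the runs of blanks have distinct lengths. For shorter factors, string equality is a Presburger condition. Moreover, for a suitable $B$, the regular atoms of $\varphi$ see only the keyword of a complete token. This turns $\varphi$ into a sentence about $u$ with the weights $s$, $e$, and $\ell$. Lemmas 4.1 and 4.2 then remove the arithmetic. ∎

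**Theorem 4.4 (Collapse to Data Logic).** *For every data language $L$ and every $k\ge0$, the following are equivalent:*

1. *$\mathsf{text}(L)\in\mathsf{GCS}_k$,*
2. *$\mathsf{text}(L)\in\mathsf{GCS}^{\mathsf{len}}_k$,*
3. *$L$ is defined by a $\Sigma_{k+1}$-sentence of data logic.*

*Proof.* Clearly, (1) implies (2). As $L$ is closed under renaming, $u\in L$ holds if and only if $\mathsf{pad}_B(u)\in\mathsf{text}(L)$. Hence, (2) implies (3) by Lemmas 2.2 and 4.3. Lemmas 3.3 and 2.2 show that (3) implies (1). ∎

### 4.3 The Filler Lemma

Fix relation symbols $R_1,\dots,R_m$ of positive arity. A *database* assigns to each symbol a finite non-empty relation over identifiers. We exclude empty relations because a regular expression can detect that a symbol is absent, whereas relational algebra needs a difference for this. A *query* is a set of databases that is closed under renaming.

Let $\Gamma$ consist of the letters $R_1,\dots,R_m$ and $\#$. We write the fact $R(a_1,\dots,a_r)$ as the data word $(R,a_1)(\#,a_2)\cdots(\#,a_r)$. A *listing* of a database $D$ is a concatenation of facts of $D$ in which each fact of $D$ occurs at least once. For a query $q$, let $\mathsf{list}(q)$ be the set of all listings of databases in $q$, and let $\mathsf{text}(q):=\mathsf{text}(\mathsf{list}(q))$.

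By *relational algebra*, we mean product, union, projection, difference, and selection by Boolean combinations of the comparisons $=$ and $\prec$ between columns. Difference depth is defined as for spanners. In *tuple calculus*, each variable ranges over the tuples of one relation. Its atoms are $t.c=t'.c'$ and $t.c\prec t'.c'$, where $t.c$ is column $c$ of $t$.

Data logic can see which facts are adjacent in a listing, and it can count them modulo a number. The next lemma shows that neither ability helps to express a query.

**Lemma 4.5 (Filler Lemma).** *If $\mathsf{list}(q)$ is defined by a $\Sigma_k$-sentence of data logic, then $q$ is defined by a $\Sigma_k$-sentence of tuple calculus.*

*Proof Sketch.* We pick one fact of each relation as a *filler*. We then list the facts in sorted order, separated by many copies of the filler. By the Test Point Lemma, quantifiers only need to visit lines that are close to a sorted fact or to a boundary between relations. The content of such a line can be determined without a quantifier. The fillers themselves are chosen in the first existential block. ∎

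**Theorem 4.6 (Collapse to Relational Algebra).** *For every query $q$ and every $k\ge0$, the following are equivalent:*

1. *$\mathsf{text}(q)\in\mathsf{GCS}_k$,*
2. *$\mathsf{text}(q)\in\mathsf{GCS}^{\mathsf{len}}_k$,*
3. *$q$ is defined by a $\Sigma_{k+1}$-sentence of tuple calculus,*
4. *$q$ is defined by a relational algebra expression of difference depth at most $k$.*

## 5 Generalized Core Spanner Inexpressibility

**Database Queries.** A query is *generic* if it is closed under all injective maps on identifiers. A first-order sentence is *order-invariant* if it may use a linear order, but its truth does not depend on the choice of that order.

**Corollary 5.1.** *Let $q$ be a generic query.*

1. *$\mathsf{text}(q)\in\mathsf{GCS}$ if and only if $q$ is definable in order-invariant first-order logic.*
2. *$\mathsf{text}(q)\in\mathsf{GCS}_0$ if and only if $q$ is a union of conjunctive queries with inequalities ($\neq$).*

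*Both statements also hold with length selections.*

*Proof.* Every linear order on the values of a database can be realized by a choice of identifiers. Hence, (1) and the if direction of (2) follow from Theorem 4.6.

For the remaining direction, let $q$ be defined by a $\Sigma_1$-sentence with $p$ tuple variables. Every $D\in q$ contains a database $D_0\in q$ with at most $p+m$ facts: take the witnesses and one fact from each relation. Conversely, if some $D_0\in q$ has an injective homomorphism into $D$, then its image is in $q$ by genericity, and so $D\in q$. There are finitely many such $D_0$ up to isomorphism, and each gives one conjunctive query with inequalities. ∎

Neither connectivity nor even cardinality is first-order definable on ordered structures [14]. Thus, generalized core spanners cannot decide whether a list of edges is connected, or whether a list has an even number of distinct entries. More generally, the locality theorem of Grohe and Schwentick [11] becomes a tool for spanners. The next proposition shows that no restriction to a bounded regular language reveals these limits.

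**Proposition 5.2.** *For every query $q$ and every bounded regular language $W$, we have $\mathsf{text}(q)\cap W\in\mathsf{GCS}$.*

**The Difference Hierarchy.** We use the following classical fact about $\mathsf{FO}[<]$, first-order logic on words with order and letter predicates. For every $k\ge0$, some $K\subseteq\{\mathtt a,\mathtt b\}^+$ is $\Sigma_{k+1}$-definable on non-empty words, while its complement is not. For $k=0$, take the words that contain $\mathtt b$. For $k\ge1$, this is the strictness of the Straubing-Thérien hierarchy, see [4, 17, 19].

**Theorem 5.3.** *Let $|\Sigma|\ge2$ and $k\ge0$. There is a language over $\Sigma$ in $\mathsf{GCS}_k$ whose complement is not in $\mathsf{GCS}^{\mathsf{len}}_k$. Consequently,*

$$\mathsf{GCS}_0\subsetneq\mathsf{GCS}_1\subsetneq\mathsf{GCS}_2\subsetneq\cdots,$$

*and the quantifier alternation hierarchy of $\mathsf{FC[REG]}$ is infinite.*

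*Proof Sketch.* We represent a word by a binary relation with one tuple for each letter. The letter is $\mathtt a$ if the two entries of the tuple are equal. On these relations, tuple calculus and $\mathsf{FO}[<]$ agree level by level, so Theorem 4.6 transfers the separation to spanners. A code reduces the alphabet to two letters. ∎

**Kleene Star and Undecidability.** Regular constraints can count letters modulo two. We now show that spanners cannot count the outcomes of equality tests in the same way.

Let $\Gamma=\{g,\#\}$. For $v=v_1\cdots v_n\in\{\mathtt a,\mathtt b\}^+$, let $E(v)$ be the set of documents whose data word has the form

$$(g,d_1)(\#,d'_1)\cdots(g,d_n)(\#,d'_n),$$

where all identifiers are in $\mathtt 0^+$, and $d_i=d_i'$ holds if and only if $v_i=\mathtt a$.

**Lemma 5.4.** *Let $L\in\mathsf{GCS}^{\mathsf{len}}$ and $K\subseteq\{\mathtt a,\mathtt b\}^+$. If $E(v)\subseteq L$ for all $v\in K$, and $E(v)\cap L=\emptyset$ for all $v\notin K$, then $K\in\mathsf{AC}^0$.*

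*Proof.* Apply the Padding Lemma to a sentence for $L$, obtaining $B$ and $\psi$. Let $u_v$ be the data word above in which every $d_i$ is $\mathtt 0$, and $d'_i$ is $\mathtt 0$ if $v_i=\mathtt a$ and $\mathtt{00}$ otherwise. Then $\mathsf{pad}_B(u_v)\in E(v)$, so $v\in K$ if and only if $u_v\models\psi$.

For a fixed length of $v$ and fixed indices, each atom of $\psi$ depends on at most two letters of $v$. Replacing quantifiers by gates gives circuits of constant depth and polynomial size. ∎

Recall that parity is not in $\mathsf{AC}^0$ [1, 10].

**Theorem 5.5.** *There is a language $C\in\mathsf{GCS}_0$ with $C^*\notin\mathsf{GCS}^{\mathsf{len}}$.*

*Proof.* Let $F:=\{\mathtt{aa},\mathtt{abb},\mathtt{bba}\}$ and $C:=\bigcup_{v\in F}E(v)$. A $\Sigma_1$-sentence can guess the at most six identifiers and compare them, so $C\in\mathsf{GCS}_0$. A document in $E(v)$ belongs to $C^*$ if and only if $v\in F^*$. By Lemma 5.4, it suffices to show that $F^+\notin\mathsf{AC}^0$.

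Let $v$ be a product of blocks $\mathtt{bba}$ and $\mathtt{aaa}$, with $p$ blocks of the second kind. Appending $\mathtt{bba}$ maps each of $F^*$ and $F^*\mathtt a$ into itself, and appending $\mathtt{aaa}$ maps each into the other. Hence, $v\in F^*$ if $p$ is even. Conversely, $|v|_{\mathtt a}-|v|_{\mathtt b}/2$ equals $3p$, and this quantity is even for every word in $F^*$. Thus, $v\in F^*$ if and only if $p$ is even. As both blocks have the same length, circuits for $F^+$ would yield circuits for parity. ∎

By [22], it is decidable whether a regular language is definable in $\mathsf{FC}$. Our last result rules out such a criterion for deterministic context-free languages, with or without regular constraints.

**Theorem 5.6.** *It is undecidable whether the language of a given deterministic pushdown automaton is in $\mathsf{GCS}$. The same holds for $\mathsf{GCS}^{\mathsf{len}}$, and for definability in $\mathsf{FC}$.*

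## 6 Conclusions

In Section 4, we proved that generalized core spanners coincide with data logic on tokenized documents, and with relational algebra on listings of databases, at every difference depth. In Section 5, we used this to separate all levels of the difference hierarchy, and to obtain inexpressibility results beyond bounded languages.

The characterizations require invariance under white space and renaming. They do not describe languages such as that of all squares, which depend on the exact layout. The Padding Lemma still applies to every sentence, but for such languages it only gives a necessary condition.

Two questions seem natural. First, which queries can spanners express if listings are promised to have no repeated facts? Even cardinality then becomes expressible, so the answer must differ from Theorem 4.6. Second, which selections besides length selections preserve the collapse? The scattered subword and shuffle relations from [21] would be interesting test cases.

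## A Appendix for Sections 2 and 3

### A.1 Proof of Lemma 2.2

We follow the translations from [8, 9] and keep track of the depth.

*From spanners to sentences.* We represent a span by two position variables. A regex formula corresponds to a finite automaton that reads letters, as well as markers that open and close variables. Each marker occurs once on an accepting path.

Fix the sequence of marker transitions of such a path. A path with this sequence exists exactly if the pieces of the input before, between, and after the marked positions belong to certain regular languages. The disjunction over all sequences is a quantifier-free formula.

Union, join, projection, and selections correspond to $\vee$, $\wedge$, $\exists$, and conjunction with an atom. A difference corresponds to $\varphi_1\wedge\neg\varphi_2$. By induction, an expression of depth $d$ gives a $\Sigma_{d+1}$-formula.

*From sentences to spanners.* We represent a position by the empty span at that position. An atom $K(x,y)$ is given by the regex formula $\Sigma^*x\{\varepsilon\}\,K\,y\{\varepsilon\}\Sigma^*$. Its negation is the disjunction of $\Sigma^+(y,x)$ and $(\Sigma^*\setminus K)(x,y)$. For an $\mathsf{Eq}$-atom or a possibly negated length atom, we bind the relevant spans to new variables, select, and project.

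The atom $\mathsf{Eq}(x,y,x',y')$ is false exactly if $y<x$, or $y'<x'$, or there are $z\le y$ and $z'\le y'$ such that:

- $\mathsf{Eq}(x,z,x',z')$ holds, and
- $w[z,y)$ and $w[z',y')$ begin with different letters, or exactly one of them is empty.

Hence, every quantifier-free formula has an expression of depth $0$. Before taking a union, we add any missing variable $x$ by a join with $\Sigma^*x\{\varepsilon\}\Sigma^*$.

Finally, write a $\Sigma_{k+1}$-sentence as $\exists\vec x_1\neg\exists\vec x_2\cdots\neg\exists\vec x_{k+1}\colon\theta$. Each of the $k$ negations is a difference from the depth-$0$ expression that returns all tuples of positions. ∎

### A.2 Proof of Lemma 3.3

The set of documents is regular, so one atom checks that the input is a document. We then use a simple translation. An index $i$ is represented by positions $(p_i,x_i,y_i)$, with the following guard:

- $w[p_i,x_i)\in\Gamma$ and $w[x_i,y_i)\in\{\mathtt 0,\mathtt 1\}^+$,
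- $w[0,p_i)$ is empty or ends with $\mathtt 0$, $\mathtt 1$, or $\sqcup$, and
- $w[y_i,\mathsf{max})$ does not begin with $\mathtt 0$ or $\mathtt 1$.

These triples correspond bijectively to the tokens. The constants, the order, and the keyword tests are regular conditions. The atom $K(i,j)$ is a regular condition on $w[y_i,p_j)$, and $d_i=d_j$ is an $\mathsf{Eq}$-atom.

We express $d_i\prec d_j$ existentially by guessing the longest common prefix and inspecting what follows it. Its negation is $d_i=d_j\vee d_j\prec d_i$, so it is $\Delta_1$. ∎

## B Appendix for Section 4

### B.1 Proof of Lemma 4.1

We may assume that the bound element variables of $\psi$ are pairwise distinct and do not occur freely. Let $\vec\jmath$ be fresh copies of them. Eliminate the quantifiers inside the Presburger parts, and let $M\ge1$ be a common multiple of all moduli.

Every inequality that depends on $x$ can be written as $ax\le\lambda$ or as its negation, where $a>0$ and $\lambda$ is a linear expression in the other basic terms. Let $\lambda'$ result from $\lambda$ by replacing the bound variables with their copies. We let $T$ consist of the terms

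$$c\qquad\text{and}\qquad\lfloor\lambda'/a\rfloor+c,$$

for all these inequalities and all integers $c$ with $|c|\le M$.

Fix a structure and values for $\vec z$. Suppose that $\psi$ has a witness, and choose a witness $x$ with $|x|$ minimal. If $|x|\le M$, then $x$ is the value of a term in $T$.

Otherwise, let $x'$ be whichever of $x-M$ and $x+M$ is closer to $0$. Then $x'$ is not a witness. No congruence distinguishes $x$ from $x'$. Hence, for some values of the bound variables, an inequality $ax\le\lambda$ does. For these values, $\lfloor\lambda/a\rfloor$ lies in the closed interval between $x$ and $x'$. So $x$ is again the value of a term in $T$, for a suitable $\vec\jmath$.

The converse implication is trivial. The equivalence for $\forall$ follows by applying the same argument to $\neg\psi$. In an offset formula, $a=1$ and $\lambda$ is a basic term plus a constant, which gives the last claim. ∎

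### B.2 Proof of Lemma 4.2

We may assume that $\alpha$ is quantifier-free. Choose $B_0\ge2$ divisible by all moduli, and larger than $\sum_{i\ge0}|a_i|$ for every inequality $a_0+\sum_{i\ge1}a_iz_i>0$ in $\alpha$. Every congruence is then constant on the tuples in question.

For an inequality, fix the order type of $(0,\vec z)$. Drop the variables with value $0$, and add up the coefficients of variables with equal values. If all resulting coefficients are zero, then the sum is $a_0$.

Otherwise, let $B^e$ be the largest value with a non-zero coefficient. Its summand has absolute value at least $B^e$. All other summands together have absolute value at most $B^{e-1}\sum_{i\ge0}|a_i|<B^e$. Hence, the sign of the sum is the sign of this coefficient, which is determined by the order type. ∎

### B.3 Proof of Lemma 4.3

Let $\eta$ be a morphism from $\Sigma^*$ to a finite monoid that recognizes all regular languages in $\varphi$. Choose $\omega\ge1$ such that $a^\omega$ is idempotent for every element $a$ of the monoid. For $p\ge\omega$, the power $a^p$ depends only on $a$ and $p\bmod\omega$.

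Call $B$ *admissible* if it is a multiple of $\omega$, at least $6$, and at least the length of every keyword. For an admissible $B$, the number $\ell_i$ is a positive multiple of $\omega$. Moreover, $n_i\ge\omega$ and $n_i\equiv-|g_i|\pmod\omega$. Therefore, $\eta(\tau_i)=\mu(g_i)$ for a map $\mu$ that depends on neither $u$ nor $B$.

We view $u$ as a weighted structure, with the atoms of data logic and the weights $s$, $e$, and $\ell$. We first give a simple translation of $\varphi$ that is correct for all admissible $B$. Presburger formulas count as atoms here.

*Variables.* A position is represented by an integer $x$ and two indices $i$ and $i^+$. The guard requires that:

- $s_i<x\le e_i$, or $x=0$ and $i=\mathsf{first}$, and
- $i^+=i+1$, or $i^+=i=\mathsf{last}$.

Every position has exactly one representation. The constants are given by $x=0$ and $x=e_{\mathsf{last}}$, and length atoms stay unchanged. For the other atoms, consider positions $x\le y$ with indices $i\le j$. We call the span *short* if $j\le i+2$, and *long* otherwise. This is a quantifier-free condition of data logic.

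*Short spans.* A short span lies within the tokens $i$, $i^+$, and $j$. We distinguish cases according to $j-i$ and the keywords of these tokens. In each case, the tokens form a product of boundedly many powers of fixed letters, and the endpoints of these powers are linear expressions in the weights.

A power with endpoints $a\le b$ contributes $\max(0,\min(y,b)-\max(x,a))$ letters to the span. So the content of the span is $c_1^{p_1}\cdots c_t^{p_t}$, with fixed letters and Presburger-definable exponents.

The image of this word under $\eta$ is determined by Presburger conditions on the exponents. The same is true for the equality of two such words: distinguish which exponents are zero, merge adjacent powers of the same letter, and compare the results. This translates all atoms that involve only short spans.

*Long spans.* A long span covers $\tau_{i+1}\tau_{i+2}$. It therefore contains $\sqcup^{n_{i+2}}$ with a non-blank letter on each side. The maximal runs of blanks have pairwise distinct lengths, so the content of the span occurs only once in the document. Hence, if one of its spans is long, $\mathsf{Eq}(x,y,x',y')$ is equivalent to $x=x'\wedge y=y'$.

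For regular atoms, let $w:=\mathsf{pad}_B(u)$. Then

$$\eta(w[x,y))=\eta(w[x,e_i))\cdot\mu(g_{i+1})\cdots\mu(g_{j-1})\cdot\eta(w[s_j,y)).$$

The outer factors lie within single tokens, and are handled as for short spans. The value of the middle product is tested by atoms $K(i,j)$.

*Removing the arithmetic.* We now have a $\Sigma_k$-sentence with integer and index quantifiers. Lemma 4.1 turns it into an equivalent $\Sigma_k$-sentence that has only index quantifiers. This sentence does not depend on $B$.

Choose an admissible $B$ for which Lemma 4.2 applies to each of its finitely many Presburger atoms. All weights lie in $\{0,B,B^2,\dots\}$. So each Presburger atom is equivalent to a Boolean combination of order comparisons among weights and $0$. These comparisons are quantifier-free in data logic:

- The only weight that equals $0$ is $s_{\mathsf{first}}$.
- $\ell_i<\ell_j$ holds if and only if $d_i\prec d_j$.
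- Every $\ell_i$ is smaller than every $e_j$, and than every $s_j$ with $j\neq\mathsf{first}$.
- The weights $e_i$ are ordered like their indices, and so are the weights $s_i$.
- We have $s_j<e_i$ if $j\le i$, and $s_j=e_i$ if $j=i+1$, and $s_j>e_i$ otherwise.

Substituting these conditions yields $\psi$. ∎

### B.4 Proof of Lemma 4.5

Let $\psi$ be a $\Sigma_k$-sentence that defines $\mathsf{list}(q)$. Consider a database $D$, a filler $f_j\in R_j$ for each $j$, and a number $N\ge1$.

*The listing.* We arrange the following *anchors* in this order: a boundary, the facts of $R_1$ in lexicographic order, a boundary, the facts of $R_2$ in lexicographic order, and so on, ending with a boundary. We number the anchors $0,N,2N,\dots$. Let $b_0=0,b_1,\dots,b_m$ be the numbers of the boundaries, and let $\mathsf{pos}(t)$ be the number of the fact $t$.

The listing $u$ has lines $1,\dots,b_m$, each of which holds one fact. A line $x$ with $b_{j-1}<x\le b_j$ holds $t$ if $x=\mathsf{pos}(t)$, and holds $f_j$ if there is no such $t$. Since $u$ is a listing of $D$, we have $D\in q$ if and only if $u\models\psi$.

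*Translation.* We view $D$ as a weighted structure. It has one sort for each relation, the atoms of tuple calculus, the weight $\mathsf{pos}$, and the named integers $b_j$. The fillers are free variables.

We represent an index of $u$ by a relation $R_j$, a column $c$, and an integer $x$ with the guard $b_{j-1}<x\le b_j$. Here, $j$ and $c$ form the finite case distinction. They determine the keyword. The constants, and the order and equality of indices, are offset conditions on line numbers.

Let $\gamma_j$ be the sequence of keywords of an $R_j$-fact. If two indices are on the same line, the keywords between them form a fixed word. Suppose they are on lines $x<x'$, which belong to $R_j$ and $R_{j'}$. Then the keywords between them form a fixed word, followed by powers of $\gamma_j,\dots,\gamma_{j'}$, followed by a fixed word. If $j=j'$, the exponent is $x'-x-1$. Otherwise, the exponents are

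$$b_j-x,\qquad b_l-b_{l-1}\ \ (j<l<j'),\qquad x'-b_{j'-1}-1.$$

Membership in a regular language depends on each exponent only up to a threshold and a modulus. So every atom $K(i,i')$ becomes a quantifier-free offset formula.

The fact on a line is described by

$$\mathsf{Line}_j(x,t):=\ \mathsf{pos}(t)=x\ \vee\ \bigl(t=f_j\wedge\forall t''\in R_j\colon\mathsf{pos}(t'')\ne x\bigr).$$

A comparison of two identifiers by $\theta\in\{=,\prec\}$ therefore becomes the offset formula

$$\exists t\in R_j\ \exists t'\in R_{j'}\colon\ \mathsf{Line}_j(x,t)\wedge\mathsf{Line}_{j'}(x',t')\wedge(t.c\mathrel\theta t'.c').\tag{$*$}$$

If we count the subformulas $(*)$ as atoms, we have translated $\psi$ into a $\Sigma_k$-formula. It does not depend on $D$ or $N$.

*Removing the line numbers.* We apply the offset case of Lemma 4.1 from the inside out. The result has only tuple quantifiers, and is still $\Sigma_k$ if instances of $(*)$ count as atoms. Every integer variable has been replaced by a term $a+\delta$, where $\delta\in\mathbb Z$ and $a$ is an *anchor term*, that is, some $b_l$ or $\mathsf{pos}(t)$. Every inequality has the form $a-a'\le\delta$.

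Only now do we fix $N$. We choose a multiple of all moduli in the formula that is larger than $|\delta|$ for all these constants $\delta$. Then the remaining arithmetic can be removed:

- Every congruence has a fixed truth value, as all anchors are multiples of $N$.
- The truth of $a-a'\le\delta$ depends only on whether $a<a'$, $a=a'$, or $a>a'$. For two facts of the same relation, this is a lexicographic comparison. In all other cases, the order is fixed.
- The formula $\mathsf{Line}_j(a+\delta,t)$ is equivalent to $t=t_0$ if $\delta=0$ and $a$ is $\mathsf{pos}(t_0)$ for a variable $t_0$ of sort $R_j$. Otherwise, $a+\delta$ is not the number of any $R_j$-fact, and the formula is equivalent to $t=f_j$.

By the last item, every instance of $(*)$ is equivalent to a single atom of tuple calculus. We thus obtain a $\Sigma_k$-formula $\chi(f_1,\dots,f_m)$ of tuple calculus. For every $D$ and every choice of fillers, it holds if and only if $D\in q$. As all relations are non-empty, the $\Sigma_k$-sentence $\exists f_1\cdots\exists f_m\colon\chi$ defines $q$. ∎

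### B.5 Proof of Theorem 4.6

Clearly, (1) implies (2). By Theorem 4.4 and Lemma 4.5, (2) implies (3).

*(3) implies (1).* Being a listing of some database is a regular property of the keywords, and hence quantifier-free in data logic. We represent a tuple variable of sort $R$ by consecutive indices with the keywords $R,\#,\dots,\#$. Its comparisons are then atoms of data logic, and repeated facts do not affect them. This simple translation defines $\mathsf{list}(q)$, so Theorem 4.4 applies.

*(3) implies (4).* Write the sentence as $\exists\vec t_1\neg\exists\vec t_2\cdots\neg\exists\vec t_{k+1}\colon\theta$. We represent each subformula by a subset of the product of the relations over which its free variables range. Then $\theta$ is a selection, each quantifier block is a projection, and each negation is a difference from the full product. The empty product is the projection of $R_1$ to no columns.

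*(4) implies (3).* Let $E$ be an expression of depth $d$. By induction, for all column terms $t_1.c_1,\dots,t_r.c_r$, a $\Sigma_{d+1}$-formula states that their values form a tuple of $E$. A base relation needs one existential quantifier. For a projection, each removed value occurs in some column of some relation, so we use a finite disjunction and an existential tuple quantifier. The other operators correspond to connectives, as in Appendix A.1. ∎

## C Appendix for Section 5

### C.1 Proof of Proposition 5.2

Let $W\subseteq w_1^*\cdots w_n^*$, and consider a document $w_1^{p_1}\cdots w_n^{p_n}$. At most $n+1$ occurrences of identifiers touch an endpoint of one of the powers. Every other occurrence lies inside some $w_j^{p_j}$, together with its two neighbouring letters. In that case, $w_j$ contains a letter other than $\mathtt 0$ and $\mathtt 1$, so the identifier is shorter than $w_j$.

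Hence, the number of distinct identifiers in a document from $W$ is bounded by a constant $c$. Up to renaming, only finitely many databases have at most $c$ identifiers, and each is described by a sentence of tuple calculus. So the restriction $q'$ of $q$ to these databases is definable. By Theorem 4.6, the language $\mathsf{text}(q)\cap W=\mathsf{text}(q')\cap W$ is in $\mathsf{GCS}$. ∎

### C.2 Proof of Theorem 5.3

*Five letters.* We use one binary relation $R$, and the alphabet $\Delta:=\{\mathtt 0,\mathtt 1,\sqcup,R,\#\}$. Fix identifiers $p_0\prec p_1\prec\cdots$. For $v\in\{\mathtt a,\mathtt b\}^+$, let

$$D_v:=\{(p_i,p_i)\mid v_i=\mathtt a\}\cup\{(p_i,p_0)\mid v_i=\mathtt b\}.$$

The tuples of $D_v$ correspond to the letters of $v$. Their order is given by $t.1\prec t'.1$, and the letter is $\mathtt a$ exactly if $t.1=t.2$. Conversely, every comparison between columns of two tuples is determined by their order and their letters. Thus, on these databases, $\Sigma_{k+1}$-sentences of tuple calculus and of $\mathsf{FO}[<]$ translate into each other.

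Let $K$ be $\Sigma_{k+1}$-definable in $\mathsf{FO}[<]$, such that its complement is not. Translate a sentence for $K$ into tuple calculus, and let $q$ be the query that it defines on all databases. By Theorem 4.6, the language $L:=\mathsf{text}(q)$ is in $\mathsf{GCS}_k$.

Assume that $\Delta^*\setminus L\in\mathsf{GCS}_k^{\mathsf{len}}$. Its intersection with the regular set of documents that list a database is $\mathsf{text}(\bar q)$, where $\bar q$ is the complement of $q$. By Theorem 4.6, $\bar q$ has a $\Sigma_{k+1}$-sentence. Evaluating it on the databases $D_v$ gives a $\Sigma_{k+1}$-sentence for the complement of $K$, a contradiction.

*Two letters.* Let $\mathtt a,\mathtt b\in\Sigma$. Write $\Delta=\{c_1,\dots,c_5\}$, and define the morphism $h$ by $h(c_i):=\mathtt{bb}\,\mathtt a^i\,\mathtt b\,\mathtt a^{6-i}$. All code words have length $9$, and in any $h(w)$, the factor $\mathtt{bb}$ occurs exactly at the starts of code words.

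First, $h(L)\in\mathsf{GCS}_k$. In a sentence for $L$, we restrict all quantifiers to multiples of $9$, which is a regular condition on the prefix. We then replace each regular language by its image, and require that the input is in $h(\Delta^*)$.

Next, we show that $\mathsf{GCS}_k^{\mathsf{len}}$ is closed under $h^{-1}$, using a simple translation. We represent the position $9x+r$ of $h(w)$, where $0\le r<9$, by the case $r$ and two positions $x,x^+$ of $w$. If $r=0$, then $x^+=x$. Otherwise, $x^+=x+1$, and the case also records the letter $w[x,x^+)$. Length atoms, and hence the order, translate directly.

Consider the factor between positions $9x+r\le9y+r'$. If both lie strictly inside the same code word, the factor is fixed by the case distinction. Otherwise, it has the form

$$s\cdot h(w[x^+,y))\cdot p,$$

where $s$ and $p$ are fixed words of length less than $9$. Thus, regular atoms translate into quantifier-free formulas.

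Equality of factors of length less than $18$ is a finite Boolean combination of regular atoms. In a factor of length at least $18$, the middle part is non-empty, so the first occurrence of $\mathtt{bb}$ determines $|s|$. Two such factors are therefore equal exactly if they have the same $s$, the same $p$, and equal middle parts. The last condition is an $\mathsf{Eq}$-atom on $w$.

As $h^{-1}(\Sigma^*\setminus h(L))=\Delta^*\setminus L$, the complement of $h(L)$ is not in $\mathsf{GCS}_k^{\mathsf{len}}$. It is in $\mathsf{GCS}_{k+1}$, so the hierarchy is strict.

*The logic $\mathsf{FC[REG]}$.* We represent a factor by any span with that content. An equation $x\mathrel{\dot=}y\cdot z$ is $\Sigma_1$ in position logic, by guessing where $x$ is split. Its negation is $\Sigma_1$ as well: either $y$ is not a prefix of $x$, or it is and the remainder differs from $z$. Both cases have existential witnesses, as in Appendix A.1. So the $\Sigma_{k+1}$-sentences of $\mathsf{FC[REG]}$ only define languages in $\mathsf{GCS}_k$, and no level contains all of $\mathsf{FC[REG]}$. ∎

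### C.3 Proof of Theorem 5.6

We reduce from the halting problem for two-counter machines [15], splitting computations into odd and even steps as in [12]. Let $\mathcal M$ be such a machine, and let every halting configuration be its own successor.

We write the configuration with state $z$ and counter values $i,j$ as $z\,\mathtt c^n$, where $n=2^i3^j$. A step leads from $z\,\mathtt c^n$ to $z'\mathtt c^{\rho n}$. Here, $z'$ and $\rho\in\{1,2,3,\frac12,\frac13\}$ are determined by $z$ and by whether $2$ and $3$ divide $n$. This rule defines a step relation $\vdash$ for all $n\ge1$.

A *trace* is a concatenation $C_1\cdots C_{2t}$ of words $z\,\mathtt c^n$, where $t\ge1$ and the words with even index use a second copy of the state letters. We define two sets of traces:

- $V_0$ requires that $C_{2i-1}\vdash C_{2i}$ for all $i\le t$.
- $V_1$ requires that $C_1$ is initial, that $C_{2i}\vdash C_{2i+1}$ for all $i<t$, and that $C_{2t}$ is halting.

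Then $V_0\cap V_1\ne\emptyset$ if and only if $\mathcal M$ halts.

Now consider words $\beta_1\cdots\beta_n$ with $n\ge1$ and

$$\beta_i\in\sqcup^*\,u_i\,\mathtt 0^{p_i}\sqcup^*\#\,\mathtt 0^{p_i'},$$

where $u_i$ is a trace and $p_i,p_i'\ge1$. Let $\sigma_i\in\{0,1\}$ be the parity of the number of indices $j<i$ with $p_j\ne p_j'$. The language $L_{\mathcal M}$ consists of those words for which $u_i\in V_{\sigma_i}$ for all $i$, and $\sigma_{n+1}=0$.

We can construct a deterministic pushdown automaton for $L_{\mathcal M}$. It keeps $\sigma_i$ in its finite control. Each required comparison concerns two consecutive unary blocks and a fixed ratio, and no block takes part in two comparisons. The stack therefore only has to serve as a counter, which is cleared after each comparison.

*Case 1, $\mathcal M$ does not halt.* Then $V_0$ and $V_1$ are disjoint. A word of the above form is in $L_{\mathcal M}$ exactly if:

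- every $u_i$ is in $V_0\cup V_1$, and $u_1\in V_0$,
- for $i<n$, the traces $u_i$ and $u_{i+1}$ are in the same set if and only if $p_i=p_i'$, and
- $u_n\in V_0$ if and only if $p_n=p_n'$.

The format is definable in $\mathsf{FO}[<]$. Steps, divisibility, and the tests $p_i=p_i'$ are definable using equality of unary factors. Hence, $L_{\mathcal M}$ is first-order definable with order, letter predicates, and $\mathsf{Eq}$. By [9], it is definable in $\mathsf{FC}$, and so it belongs to $\mathsf{GCS}$.

*Case 2, $\mathcal M$ halts.* Choose $g\in V_0\cap V_1$, and use $\Gamma=\{g,\#\}$ as the set of keywords. A document in $E(v)$ belongs to $L_{\mathcal M}$ if and only if $v$ contains an even number of letters $\mathtt b$. By Lemma 5.4, $L_{\mathcal M}\notin\mathsf{GCS}^{\mathsf{len}}$.

A decision procedure for any of the three classes would therefore decide whether $\mathcal M$ halts. ∎
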